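# The Paveri-Fontana traffic equation: existence for integrable data and the hydrodynamic limit beyond the first jam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Hopf–Cole type transformation removes the quadratic term from the Paveri-Fontana type equation of Choi and Yun. This gives global weak solutions for all data with finite mass and momentum. It also gives the hydrodynamic limit for all times, after singularities have formed. In the limit, each jam moves at the speed of its leading car and momentum is not conserved. We obtain a first-order error bound, and we compute the initial layer for unprepared data. Finally, we show that energy-type preparation of the data does not suffice for convergence to the pressureless Euler system, even for short times.

## 1. Introduction and results

We study

$$
\partial_t f+v\partial_x f=\frac1\varepsilon\partial_v\big((v-u)f\big)+\frac1\varepsilon\rho(u-v)f,\qquad x\in\mathbb R,\ v\ge0. \tag{1}
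$$

Here $\rho=\rho_f=\int f\,dv$, $j=j_f=\int vf\,dv$ and $u=j/\rho$, with $u=0$ where $\rho=0$. Functions are extended by zero to $v<0$. We write $W_1$ for the Monge–Kantorovich–Rubinstein distance.

### Previous results

Choi and Yun [CY] derived (1) from the model of Paveri-Fontana [PF] and stated two theorems. I know of no later improvement of either. All comments on [CY] refer to its arXiv version.

* **[CY, Theorem 1.1].** A global weak solution exists if $f_0$ is bounded, is compactly supported, and vanishes at $v=0$.
* **[CY, Theorem 1.2].** Let $(\rho,u)$ be a smooth solution of the pressureless Euler system on $[0,T]$. Then $W_1(f^\varepsilon,\rho\otimes\delta_u)=O(\sqrt\varepsilon)$ on $[0,T]$, provided that

$$
\int\rho_0^\varepsilon(u_0^\varepsilon-u_0)^2=O(\varepsilon),\quad \int v^2f_0^\varepsilon-\int\rho_0u_0^2=O(\varepsilon),\quad W_1(\rho^\varepsilon_0,\rho_0)=O(\sqrt\varepsilon). \tag{H}
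$$

Dropping the quadratic term gives the local alignment equation

$$
\partial_t g+v\partial_x g=\frac1\varepsilon\partial_v\big((v-u)g\big). \tag{2}
$$

For (2), existence is known for bounded data with finite mass and energy [KMT, KV]. Kang and Vasseur [KV] proved convergence to smooth pressureless flows. For a different equation, that of granular gases, Jabin and Rey [JR] proved convergence to momentum-conserving sticky particle dynamics.

### The transformation and the notion of solution

Let $M(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$. The continuity equation gives $(\partial_t+v\partial_x)M=\rho(v-u)$. Hence, formally,

$$
f\text{ solves (1)}\quad\Longleftrightarrow\quad g=e^{M/\varepsilon}f\text{ solves (2)}. \tag{3}
$$

Note that $f$ and $g$ have the same mean velocity $u$. All our results rest on (3).

Let $\mathcal X$ be the set of $f\ge0$ for which $t\mapsto(1+v)f(t)$ is weakly continuous from $[0,\infty)$ to $L^1$. We abbreviate $f(t,x,w)$ to $f(w)$.

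A **weak solution** of (1) is an $f\in\mathcal X$ such that, for all $t>0$, we have $\int_0^t\iiint(v-w)^2f(v)f(w)<\infty$ and

$$
\begin{aligned}
\Big[\int\phi f\Big]_0^t={}&\int_0^t\!\!\int f\Big(\partial_t\phi+v\partial_x\phi+\frac{u-v}\varepsilon\partial_v\phi\Big)\\
&-\frac1{2\varepsilon}\int_0^t\!\!\iiint(v-w)\big(\phi(v)-\phi(w)\big)f(v)f(w)
\end{aligned}\tag{4}
$$

for all $\phi\in C_c^1([0,\infty)\times\mathbb R^2)$. For bounded $f$, the last term equals $\varepsilon^{-1}\int_0^t\int\rho(u-v)f\phi$, so (4) is the formulation of [CY].

A weak solution is **admissible** if $g=e^{M/\varepsilon}f$ satisfies (4) without its last term. Every weak solution that is bounded on finite time intervals is admissible (Lemma 5).

### Existence

**Theorem 1.** Let $\varepsilon>0$, $f_0\ge0$ and $(1+v)f_0\in L^1$. Then (1) has a global admissible solution with datum $f_0$. It conserves mass and has the following properties.

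1. For $1\le p\le\infty$, $\ \|f(t)\|_p\le\exp\big(\varepsilon^{-1}(\|f_0\|_1+(1-1/p)t)\big)\|f_0\|_p$.
2. If $\operatorname{supp}f_0\subset I\times[a,b]$ for a closed interval $I$, then $\operatorname{supp}f(t)\subset(I+[at,bt])\times[a,b]$.
3. $\int vf(t)+\varepsilon^{-1}\int_0^t\int\rho(u-v)^2f=\int vf_0$.
4. $\frac12\int v^2f(t)+\varepsilon^{-1}\int_0^t\int(u-v)^2f\le\frac12\int v^2f_0$.

This removes all three hypotheses of [CY, Theorem 1.1]. The energy and the entropy may be infinite, and no renormalization is needed. We call the solutions constructed in the proof **splitting solutions**. Uniqueness is not claimed.

### The hydrodynamic limit

In the remaining theorems, $V$ is fixed. The kinetic data are probability densities supported in $\{0\le v\le V\}$, with finite first moment in $x$.

Let $\rho_0$ be an atomless probability measure with finite first moment, and let $u_0:\mathbb R\to[0,V]$ be Borel. Put $\mu_0=\rho_0\otimes\delta_{u_0}$. Let $M_0$ and $X_0$ be the distribution function and the quantile function of $\rho_0$, and let $U_0=u_0\circ X_0$. For $m\in(0,1)$ define

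$$
Y(t,m)=X_0(m)+tU_0(m),\qquad Z(t,m)=\operatorname*{ess\,inf}_{m<s<1}Y(t,s), \tag{5}
$$

$$
\rho(t)=Z(t,\cdot)_\#dm,\qquad \mu(t)=(Z,\partial_t^+Z)(t,\cdot)_\#dm .
$$

Thus each car moves freely until it reaches the traffic ahead, and then follows it. This is the continuum version of the clustering model of Ben-Naim, Krapivsky and Redner [BKR].

**Theorem 2.** Let $f^\varepsilon$ be any admissible solutions of (1).

**(a)** Assume the following.

* (P1) $W_1(f_0^\varepsilon,\mu_0)\to0$.
* (P2) If $\varepsilon_n\to0$ and $(x_n,v_n)\in\operatorname{supp}f_0^{\varepsilon_n}$ converge to $(x,v)$, then $(x,w)\in\operatorname{supp}\mu_0$ for some $w\le v$.

Then $W_1(\rho^\varepsilon(t),\rho(t))\to0$ locally uniformly on $[0,\infty)$. For all but countably many $t$, the measure $\mu(t)$ has the form $\rho(t)\otimes\delta_{u(t)}$, and $W_1(f^\varepsilon(t),\mu(t))\to0$. For $t>0$ the limit solves

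$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_t(\rho u)+\partial_x(\rho u^2)=-\nu \tag{6}
$$

with a measure $\nu\ge0$. Its total momentum equals $\int u_0\,d\rho_0$ on $(0,T)$ if and only if $Y(T,\cdot)$ is nondecreasing up to a null set.

**(b)** Assume instead that $\rho_0$ is supported in an interval of length $D$, that $U_0(s)-U_0(m)\le L(m-s)$ for $s<m$ with $L\ge0$, and that

$$
|x-X_0(M_0^\varepsilon(x))|+|v-U_0(M_0^\varepsilon(x))|\le\delta\qquad f_0^\varepsilon\text{-a.e.}
$$

Then for all $t\ge0$,

$$
W_1(\rho^\varepsilon(t),\rho(t))\le(1+t)\delta+\varepsilon\big(2D+2\delta+(2V+L)t\big).
$$

Condition (P2) excludes slow outliers. As an example, let $\rho_0=\mathbf 1_{[-1/2,1/2]}$, with $u_0=2$ for $x<0$ and $u_0=1$ for $x>0$. The resulting jam moves with speed $1$. The momentum-conserving delta shock would start with speed $3/2$.

For continuous data without vacuum, no preparation is needed.

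**Theorem 3.** Let $f_0$ be independent of $\varepsilon$ and continuous on $\mathbb R^2$. Assume that $f_0(x,\cdot)$ is Lipschitz and $\rho_0(x)>0$ for every $x$. Let $f^\varepsilon$ be splitting solutions with datum $f_0$. Then the conclusions of Theorem 2(a) hold with $u_0$ replaced by

$$
u_*(x)=-\frac1{\rho_0(x)}\log\Big(\frac1{\rho_0(x)}\int e^{-\rho_0(x)v}f_0(x,v)\,dv\Big).
$$

By Jensen's inequality, $u_*$ is strictly smaller than the mean velocity of $f_0$.

The last theorem shows that (P2) cannot be omitted and that [CY, Theorem 1.2] is false as stated. It also gives a corrected version.

**Theorem 4.** **(a)** Let $\rho_0=\pi^{-1/2}e^{-x^2}$ and $u_0=e^{-x^2}$, and let $(\rho,u)$ be the smooth pressureless Euler solution on $[0,1]$. There are bounded data $f_0^\varepsilon$, compactly supported in $\mathbb R\times(0,\infty)$ and satisfying (H) and (P1), such that all admissible solutions obey

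$$
\liminf_{\varepsilon\to0}W_1(\rho^\varepsilon(t),\rho(t))>0\qquad\text{for every }t\in(0,1].
$$

**(b)** Let $(\rho,u)$ be any $C^1$ pressureless Euler solution on $[0,T]$ with $u$ bounded and $|\partial_xu|\le L$. Suppose $|v-u_0(x)|\le\delta$ on $\operatorname{supp}f_0^\varepsilon$. Then admissible solutions satisfy $|v-u(t,x)|\le\delta e^{Lt}$ on $\operatorname{supp}f^\varepsilon(t)$, and

$$
W_1(\rho^\varepsilon(t),\rho(t))\le e^{Lt}\big(W_1(\rho_0^\varepsilon,\rho_0)+t\delta\big).
$$

The discrepancy with [CY] arises in its estimate of the term $J_4^\varepsilon$. That estimate omits the source $-\varepsilon^{-1}\rho^\varepsilon\int(v-u^\varepsilon)^2f^\varepsilon dv$ in the momentum equation.

## 2. General facts about weak solutions

For $f\in\mathcal X$, the function $M$ is continuous and $\int|u-v|f\le2\int vf$.

Let $\Theta\in C^1(\mathbb R)$ have bounded derivative, and let $\chi$ be a smooth cutoff. Test (4) with $\Theta(v)\chi(v/R)\chi(x/R')$. Let $R'\to\infty$ and then $R\to\infty$. The functions $\Theta\chi(\cdot/R)$ are uniformly Lipschitz, so dominated convergence applies. Since $\int(v-u)f\,dv=0$, we obtain

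$$
\begin{aligned}
\int\Theta f(t)&+\frac1\varepsilon\int_0^t\!\!\int(v-u)\big(\Theta'(v)-\Theta'(u)\big)f\\
&+\frac1{2\varepsilon}\int_0^t\!\!\iiint(v-w)\big(\Theta(v)-\Theta(w)\big)f(v)f(w)=\int\Theta f_0 .
\end{aligned}\tag{7}
$$

This has three consequences for every weak solution.

* The choices $\Theta=1$ and $\Theta=v$ give conservation of mass and property 3.
* The choice $\Theta(v)=\int_0^v\min(w_+,R)\,dw$, with $R\to\infty$, gives property 4.
* A convex $\Theta\ge0$ vanishing exactly on $(-\infty,V]$ shows that the bound $v\le V$ on the support is preserved.

The same velocity cutoff gives $\partial_t\rho+\partial_xj=0$. Thus $M\in W^{1,1}_{\rm loc}$, with $\partial_xM=\rho$ and $\partial_tM=-j$.

**Lemma 5.** A weak solution that is bounded on finite time intervals is admissible.

*Proof.* Take smooth $M_n\to M$, locally uniformly and in $W^{1,1}_{\rm loc}([0,\infty)\times\mathbb R)$. Test (4) with $\phi e^{M_n/\varepsilon}$. The derivatives of $M_n$ and the quadratic term together contribute

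$$
\frac1\varepsilon\int_0^t\!\!\int\phi e^{M_n/\varepsilon}f\,\big(\partial_tM_n+v\partial_xM_n+j-v\rho\big).
$$

This tends to zero because $f$ is bounded. The other terms converge to the weak form of (2). ∎

## 3. Proof of Theorem 1

Rescaling $t$ and $x$, we may take $\varepsilon=1$. Put $g_0=e^{M(0,\cdot)}f_0$ and $P=g_0(z)\,dz$, where $z=(x,v)$. All estimates are on an arbitrary finite interval $[0,T]$.

### Step 1. The scheme

Let $0<h<1$ and $t_k=kh$. Divide the line into cells of length $\sqrt h$. We define trajectories $\Phi^h_t(z)=(x_t,v_t)$ starting at $z$, and set $g^h(t)=(\Phi_t^h)_\#P$.

The motion is free between the times $t_k$. At $t_k$, for $k\ge1$, the velocity jumps to

$$
v_{t_k}=e^{-h}v_{t_k-}+(1-e^{-h})u_k(x_{t_k}). \tag{8}
$$

Here $u_k(x)$ is the mean velocity of $g^h(t_k-)$ over the cell containing $x$. It is zero if that cell has no mass.

Each jump is a Borel bijection of $\mathbb R^2$ that multiplies Lebesgue measure by $e^{-h}$. Hence

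$$
g^h(t)=e^{t_k}\,g_0\circ(\Phi_t^h)^{-1},\qquad t_k\le t<t_{k+1}. \tag{9}
$$

By the de la Vallée Poussin theorem, there is a convex superlinear $\Theta\ge0$ with $\int\Theta(v)\,dP<\infty$. Jensen's inequality bounds both $\int\Theta(v_t)\,dP$ and $\int\Theta(u_k(x_{t_k}))\,dP$ by this number. So the functions $v_t$ and $u_k(x_{t_k})$ are uniformly integrable under $P$, uniformly in $h$, $t$ and $k$. The same then holds for

$$
S^h(z):=v+\operatorname{Var}_{[0,T]}v_t\le v+h\sum_{0<t_k\le T}\big(u_k(x_{t_k})+v_{t_k-}\big).
$$

We have $v_t\le S^h$ and $|x_t-x|\le TS^h$. Together with (9) and the Dunford–Pettis theorem, this shows that the functions $(1+v)g^h(t)$ lie in a weakly compact subset of $L^1$. Moreover,

$$
\int|\Phi^h_t-\Phi^h_s|\,dP\le C(|t-s|+h).
$$

By the Arzelà–Ascoli argument, along a sequence $h\to0$ we have $(1+v)g^h(t)\rightharpoonup(1+v)g(t)$ in $L^1$, locally uniformly in $t\ge0$, with $g\in\mathcal X$. The functions $G^h=\int_{-\infty}^x\rho_{g^h}$ then converge uniformly on $[0,T]\times\mathbb R$ to $G=\int_{-\infty}^x\rho_g$.

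For any such limit, we call

$$
f=\frac g{1+G}
$$

a splitting solution. Its cumulative mass is $M=\log(1+G)$, so $g=e^Mf$ and $f(0)=f_0$. Property 1 follows from (9) and $f\le g$. Property 2 follows from (8). By Section 2, it remains to show that $f$ is an admissible weak solution. We pass to further subsequences freely.

### Step 2. The quadratic term does not concentrate

Let $E=\{z:g_0(z)+|x|+S^h(z)\le R\}$. Write $g^h=\gamma_R^h+q_R^h$, where the two parts are the images of $P|_E$ and $P|_{E^c}$. By uniform integrability,

$$
\int(1+v)q_R^h(t)\le\omega(R):=\sup_h\int_{E^c}(1+S^h)\,dP\longrightarrow0\quad\text{as }R\to\infty. \tag{10}
$$

We claim that

$$
\int_0^T\!\!\iiint(v-w)^2g^h(v)\,q_R^h(w)\le C\omega(R),\qquad \int_0^T\!\!\iiint(v-w)^2g^h(v)g^h(w)\le C. \tag{11}
$$

The proof is a version of Bony's interaction estimate [B] for pairs of trajectories. Let $\theta_\eta\ge0$ be a mollifier, and choose $\beta$ with $\beta'=2\theta_\eta$ and $|\beta|\le1$. Put $y_t=x_t(z)-x_t(z')$. Differentiating $\beta(y_t)\dot y_t$ gives

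$$
2\int_0^T\theta_\eta(y_t)\dot y_t^2\,dt\le|\dot y_0|+|\dot y_T|+\operatorname{Var}\dot y\le2\big(S^h(z)+S^h(z')\big).
$$

Integrate against $P(dz)\,P|_{E^c}(dz')$, let $\eta\to0$, and apply Fatou's lemma. This gives the first bound in (11). Integrating against $P\otimes P$ gives the second.

### Step 3. Compactness of averages

We use the following standard case of the velocity averaging lemma [LPT, PS].

> Let $\gamma_n$ be bounded in $L^\infty(\mathbb R^3)$, with supports in a fixed compact set. Suppose $(\partial_t+v\partial_x)\gamma_n=\lambda_n+\partial_v\lambda_n'$, where $\lambda_n,\lambda_n'$ are bounded sequences of measures. Then for smooth $\psi$, the averages $\int\psi(v)\gamma_n\,dv$ are relatively compact in $L^2(\mathbb R^2)$.

For fixed $R$, this applies to $\gamma_R^h\mathbf 1_{0<t<T}$. Indeed, these functions are bounded by $Re^T$ and have uniformly bounded supports. The times $0$ and $T$ contribute $\lambda$. The jumps (8) contribute $\partial_v\lambda'$ with $\|\lambda'\|\le\int S^h\,dP$.

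We may therefore assume that, for every integer $R$, $\gamma^h_R\rightharpoonup\gamma_R$ with strong convergence of velocity averages. By (10), $\gamma_R\uparrow g$ as $R\to\infty$, and

$$
\rho_{g^h}\to\rho_g,\qquad j_{g^h}\to j_g\qquad\text{in }L^1((0,T)\times\mathbb R). \tag{12}
$$

Let $\mathcal K(t,x,v,w)$ be continuous, with $|\mathcal K|\le C(v-w)^2$. On compact sets, $\mathcal K$ is a uniform limit of finite sums of smooth products $a(t,x)b(v)c(w)$. Hence $\int\mathcal K\gamma^h_R(v)\gamma^h_R(w)\to\int\mathcal K\gamma_R(v)\gamma_R(w)$.

Taking $\mathcal K=(v-w)^2$, the second bound in (11) and monotone convergence show that $(v-w)^2g(v)g(w)$ is integrable. The first bound in (11) and dominated convergence then let us remove the truncation:

$$
\int_0^T\!\!\iiint\mathcal K\,g^h(v)g^h(w)\longrightarrow\int_0^T\!\!\iiint\mathcal K\,g(v)g(w). \tag{13}
$$

### Step 4. The alignment term

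For $t_{k-1}\le t<t_k$, put $\tilde g^h(t)=g^h(t_k-)$ and $u^h(t)=u_k$. By Step 1, $(1+v)\tilde g^h\rightharpoonup(1+v)g$. We claim that

$$
u^h\tilde g^h\rightharpoonup ug\quad\text{in }L^1((0,T)\times\mathbb R^2). \tag{14}
$$

Let $\Pi_h$ denote averaging over cells. A particle can change cell between times $t$ and $t_k$ only if it lies in $B_h=\{\operatorname{dist}(x,\sqrt h\,\mathbb Z)\le hv\}$. Thus, for $i=0,1$,

$$
\Big\|\Pi_h\int v^i(\tilde g^h-g^h)(t)\,dv\Big\|_{L^1}\le2\int_{B_h}(1+v)g^h(t).
$$

The set $B_h$ has measure $O(\sqrt h)$ in each bounded region. By weak compactness, the right side tends to zero uniformly in $t$.

With (12), we get $\Pi_h\rho_{\tilde g^h}\to\rho_g$ and $\Pi_hj_{\tilde g^h}\to j_g$ in $L^1$. So along a subsequence, $u^h\to u$ almost everywhere on $\{\rho_g>0\}$. The mass of $\tilde g^h$ over $\{\rho_g=0\}$ tends to zero.

Egorov's theorem now gives $\min(u^h,R)\tilde g^h\rightharpoonup\min(u,R)g$ for each $R$. Uniform integrability of $u_k(x_{t_k})$ removes the truncation and proves (14).

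### Step 5. The equations

For $t_k\le t<t_{k+1}$,

$$
G^h(t,x_t)=\iint\mathbf 1\{y+(t-t_k)w<x_t\}\,g^h(t_k,y,w)\,dy\,dw .
$$

So $t\mapsto G^h(t,x_t)$ is absolutely continuous, with derivative $\int(v_t-w)g^h(t,x_t,w)\,dw$. It has no jump at $t_k$. The integral of $|v_t-w|g^h(t,x_t,w)$ over $w$ and over one time step is at most $\|g_0\|_1$, which justifies Fubini's theorem below.

Let $\sigma\in\{0,1\}$ and $W^h=(1+G^h)^{-\sigma}$. Differentiate $\phi W^h$ along trajectories, integrate against $P$, and symmetrize in $(v,w)$. This gives

$$
\begin{aligned}
\Big[\int\phi W^hg^h\Big]_0^T={}&\int_0^T\!\!\int W^h\Big(g^h(\partial_t+v\partial_x)\phi+\tilde g^h(u^h-v)\partial_v\phi\Big)\\
&-\frac\sigma2\int_0^T\!\!\iiint\frac{(v-w)(\phi(v)-\phi(w))}{(1+G^h)^2}\,g^h(v)g^h(w)+o(1).
\end{aligned}
$$

Here the jumps (8) were expanded to first order. There are $O(1/h)$ of them, each of size at most $h(u_k+v_{t_k-})$. The total error is $o(1)$ by uniform integrability, uniform continuity of $\partial_v\phi$, and uniform convergence of $G^h$ to the continuous function $G$.

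Pass to the limit using (11), (13) and (14). For $\sigma=1$ we obtain (4) for $f$. For $\sigma=0$ we obtain the weak form of (2) for $g$. ∎

## 4. Two comparison inequalities

From now on $f^\varepsilon$ is admissible, has mass one, and has velocities in $[0,V]$. Let $X^\varepsilon(t,\cdot)$ be the quantile function of $\rho^\varepsilon(t)$. Recall that on the line, $W_1$ equals the $L^1$ distance between quantile functions, and also between distribution functions.

Since $-V\partial_xM^\varepsilon\le\partial_tM^\varepsilon\le0$, we have

$$
0\le X^\varepsilon(t,m)-X^\varepsilon(t',m)\le V(t-t')\qquad(t'\le t). \tag{15}
$$

In particular, first moments stay finite. So any $C^1$ test function that is Lipschitz on $\{0\le v\le V\}$ is allowed.

Let $\pi_t^\varepsilon(ds,dx,dv)$ be the image of $f^\varepsilon(t)$ under $(x,v)\mapsto(M^\varepsilon(t,x),x,v)$. Its $s$-marginal is Lebesgue measure on $(0,1)$, and $x=X^\varepsilon(t,s)$ almost surely.

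**Lemma 6.** For $0\le t\le T$, $a\in\mathbb R$ and $m\in(0,1)$,

$$
\int\big(a-x-(T-t)v\big)_+e^{s/\varepsilon}\,d\pi_t^\varepsilon\le\int(a-x-Tv)_+e^{s/\varepsilon}\,d\pi_0^\varepsilon, \tag{16}
$$

$$
\int_0^mX^\varepsilon(t,s)e^{s/\varepsilon}\,ds\le\int_{s<m}(x+tv)e^{s/\varepsilon}\,d\pi_0^\varepsilon. \tag{17}
$$

*Proof.* Let $g=e^{M^\varepsilon/\varepsilon}f^\varepsilon$. If $\phi$ is convex in $v$, then

$$
\int(u^\varepsilon-v)\partial_v\phi\,g\,dv=-\int(v-u^\varepsilon)\big(\partial_v\phi(v)-\partial_v\phi(u^\varepsilon)\big)g\,dv\le0. \tag{18}
$$

Test (2) with $\phi=\Theta(x+(T-t)v)$, where $\Theta$ is convex, Lipschitz and $C^1$. Since $(\partial_t+v\partial_x)\phi=0$, the integral $\int\phi g$ is nonincreasing. Letting $\Theta\to(a-\cdot)_+$ uniformly gives (16).

For (17) we use a convex potential, as in the theory of sticky particles [BG]. Put $\Psi(t,a)=\int(a-x)_+g(t)$. Its first derivatives are

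$$
\partial_a\Psi=\int_{x<a}g,\qquad\partial_t\Psi=-\int_{x<a}vg,
$$

and they are continuous up to $t=0$. Equation (2) conserves mass and momentum locally. Hence, in distributions,

$$
(\tau\partial_t+\alpha\partial_a)^2\Psi=\int(\alpha-\tau v)^2g(t,a,v)\,dv\ge0\qquad(\tau,\alpha\in\mathbb R).
$$

So $\Psi$ is jointly convex, and it lies above its tangent plane at $(0,y)$:

$$
\Psi(t,a)\ge\int_{x<y}(a-x-tv)\,g(0).
$$

Choose $a=X^\varepsilon(t,m)$ and $y=X^\varepsilon(0,m)$. The left side is $\int_0^m(a-X^\varepsilon(t,s))e^{s/\varepsilon}ds$. The terms containing $a$ cancel, and (17) follows. ∎

## 5. Proof of Theorem 2

### The limit dynamics

By (5), $Z$ is concave and $V$-Lipschitz in $t$. Up to null sets, $Z(t,\cdot)$ is the largest nondecreasing minorant of $Y(t,\cdot)$.

The function $c(t)=\int_0^1Z(t,m)\,dm$ is concave. It is therefore differentiable outside a countable set $\mathcal N$, in which we include $0$. For $t\notin\mathcal N$, the one-sided derivatives $\partial_t^\pm Z(t,m)$ agree for almost every $m$.

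Suppose two such labels $m_1<m_2$ have the same position at time $t$. Then $Z(\cdot,m_2)-Z(\cdot,m_1)\ge0$ has a minimum at $t$, so their velocities agree. Thus $\mu(t)=\rho(t)\otimes\delta_{u(t)}$.

Differentiating $\int\phi(Z)\,dm$ and $\int\phi(Z)\partial_tZ\,dm$ in time gives (6). The measure $\nu$ is the image of $-\partial_t^2Z\,dm\ge0$ under $(t,m)\mapsto(t,Z(t,m))$.

If the momentum equals $\int U_0$ on $(0,T)$, then $\int Z(T,m)\,dm=\int Y(T,m)\,dm$. So $Y(T,\cdot)=Z(T,\cdot)$ almost everywhere, and it is nondecreasing. Conversely, if $Y(T,\cdot)$ is nondecreasing, so is $Y(t,\cdot)$ for all $t\le T$. Then $Z=Y$ on $[0,T]$ and momentum is conserved.

### Convergence in part (a)

Let $t_\varepsilon\to t\ge0$. By (P1), $X^\varepsilon(0,\cdot)\to X_0$ in $L^1$. Also $M_0^\varepsilon\to M_0$ uniformly, since $M_0$ is continuous.

By (15) and Helly's theorem, along a subsequence $X^\varepsilon(t_\varepsilon,\cdot)\to\tilde X$ in $L^1$, with $\tilde X$ nondecreasing. We may also assume that $\pi^\varepsilon_{t_\varepsilon}\to\pi$ weakly. The $s$-marginals are all Lebesgue measure, so $x=\tilde X(s)$ holds $\pi$-almost surely.

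*Upper bound.* Let $0\le\varphi\in C_c(0,1)$. The functions

$$
\varphi_\varepsilon(s)=\frac1\varepsilon\int_s^1e^{(s-m)/\varepsilon}\varphi(m)\,dm
$$

converge uniformly to $\varphi$. Multiply (17) by $\varepsilon^{-1}e^{-m/\varepsilon}\varphi(m)$ and integrate in $m$:

$$
\int_0^1\varphi_\varepsilon(s)X^\varepsilon(t_\varepsilon,s)\,ds\le\int\varphi_\varepsilon(M_0^\varepsilon(x))\,(x+t_\varepsilon v)f_0^\varepsilon .
$$

By (P1), the limit of this inequality is $\int\varphi\tilde X\le\int\varphi Y(t,\cdot)$. Since $\tilde X$ is nondecreasing,

$$
\tilde X\le Z(t,\cdot)\quad\text{a.e.} \tag{19}
$$

*Lower bound.* Fix $T>t$, $0<m_0<m_1<m_2<1$ and $a<Z(T,m_0)$. We claim that for small $\varepsilon$, no point of $\operatorname{supp}f_0^\varepsilon$ satisfies both $x+Tv\le a$ and $M_0^\varepsilon(x)\ge m_1$.

Otherwise a sequence of such points would be bounded, and so would have a limit point $(x,v)$. By (P2), there is $(x,w)\in\operatorname{supp}\mu_0$ with $w\le v$. This point lies in the open set

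$$
\{(y,w'):M_0(y)>m_0,\ y+Tw'<Z(T,m_0)\}.
$$

That set is $\mu_0$-null by (5), a contradiction.

The claim and (16) give

$$
\int_{s>m_2}\big(a-x-(T-t_\varepsilon)v\big)_+d\pi_{t_\varepsilon}^\varepsilon\le e^{-(m_2-m_1)/\varepsilon}\int(a-x)_+f_0^\varepsilon\longrightarrow0 .
$$

Hence $x+(T-t)v\ge a$ holds $\pi$-almost surely on $\{s>m_2\}$. Let the parameters range over the rationals, and use that $Z(T,\cdot)$ is continuous almost everywhere. We find that, $\pi$-almost surely,

$$
\tilde X(s)+(T-t)v\ge Z(T,s)\qquad\text{for all rational }T>t. \tag{20}
$$

Letting $T\downarrow t$ and using (19) gives $\tilde X=Z(t,\cdot)$. Since $t_\varepsilon\to t$ was arbitrary, $W_1(\rho^\varepsilon,\rho)\to0$ locally uniformly in time.

*Velocities.* Now (20) reads $v\ge(Z(T,s)-Z(t,s))/(T-t)$. So $v\ge\partial_t^+Z(t,s)$ holds $\pi$-almost surely.

The functions $c_\varepsilon(t)=\int xf^\varepsilon(t)$ have derivative $\int vf^\varepsilon(t)$, so they are concave by (7). They converge to $c$. For $t\notin\mathcal N$, concavity implies $c_\varepsilon'(t_\varepsilon)\to c'(t)$, that is,

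$$
\int v\,d\pi=\int_0^1\partial_t^+Z(t,s)\,ds .
$$

Therefore $v=\partial_t^+Z(t,s)$ almost surely, which identifies $\pi$. The velocities are bounded and the $x$-marginals converge in $W_1$. We conclude that

$$
W_1(f^\varepsilon(t_\varepsilon),\mu(t))\to0\qquad\text{whenever }t_\varepsilon\to t\notin\mathcal N. \tag{21}
$$

### Part (b)

Fix $t$ and omit it from the notation. Put $\delta_t=(1+t)\delta$ and

$$
AF(m)=\frac{\int_0^mF(s)e^{s/\varepsilon}ds}{\int_0^me^{s/\varepsilon}ds}.
$$

If $F$ is bounded and nondecreasing, then $AF$ is nondecreasing, $AF\le F$, and

$$
\|F-AF\|_{L^1(0,1)}\le\varepsilon\operatorname{osc}F. \tag{22}
$$

By superposition, it suffices to check (22) for $F=\mathbf 1_{(b,1)}$. In that case, for $m>b$,

$$
F(m)-AF(m)=\frac{e^{b/\varepsilon}-1}{e^{m/\varepsilon}-1}\le e^{-(m-b)/\varepsilon}.
$$

By hypothesis, $Y(s)\le Y(m)+Lt(m-s)$ for $s<m$. Hence $AY\le Y+Lt\varepsilon$, and (17) gives $AX^\varepsilon\le Y+Lt\varepsilon+\delta_t$. Since $AX^\varepsilon$ is nondecreasing,

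$$
AX^\varepsilon\le Z+Lt\varepsilon+\delta_t .
$$

For the other direction, $x+tv\ge Z(s)-\delta_t$ holds $\pi_0^\varepsilon$-almost surely. Apply (16) with $T=t$ and $a=Z(m)-\delta_t$:

$$
\int_0^m(a-X^\varepsilon(s))e^{s/\varepsilon}ds\le\int_0^1(Z(m)-Z(s))_+e^{s/\varepsilon}ds=\int_0^m(Z(m)-Z(s))e^{s/\varepsilon}ds .
$$

This says $AX^\varepsilon\ge AZ-\delta_t$. Combining the two bounds with (22),

$$
\|X^\varepsilon-Z\|_{L^1}\le\varepsilon\operatorname{osc}X^\varepsilon+\varepsilon\operatorname{osc}Z+Lt\varepsilon+\delta_t .
$$

Finally, $\operatorname{osc}X^\varepsilon\le D+2\delta+Vt$ by (15), and $\operatorname{osc}Z\le D+Vt$. ∎

## 6. Proof of Theorem 3

We show that the initial layer produces data satisfying (P1) and (P2). Condition (P2) requires a bound at every point of the support.

**Lemma 7.** Under the hypotheses of Theorem 3, fix $K\ge1$. Suppose that $(x_\varepsilon,v_\varepsilon)\in\operatorname{supp}f^\varepsilon(K\varepsilon)$ and $x_\varepsilon\to x_*$ along a sequence $\varepsilon\to0$. Then

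$$
\limsup|v_\varepsilon-u_*(x_*)|\le Ve^{-K}.
$$

*Proof.* Put $F=f_0(x_*,\cdot)$ and $r=\rho_0(x_*)>0$. Measure time in units of $\varepsilon$, set $x=x_\varepsilon+\varepsilon\xi$, and multiply $g$ by the constant $e^{-M_0(x_\varepsilon)/\varepsilon}$. We obtain the scheme of Section 3, on a translated grid, with datum

$$
g_0(\xi,v)=\exp\Big(\int_0^\xi\rho_0(x_\varepsilon+\varepsilon\xi')\,d\xi'\Big)f_0(x_\varepsilon+\varepsilon\xi,v).
$$

As $\varepsilon\to0$, this converges locally uniformly to $\bar g_0=e^{r\xi}F(v)$.

*An explicit solution.* Let $\langle v\rangle_t$ be the mean of $v$ with respect to the weight $e^{-r(1-e^{-t})v}F(v)$. Define

$$
b(t)=-\frac1r\log\Big(\frac1r\int e^{-r(1-e^{-t})v}F(v)\,dv\Big),\qquad\bar u=b+b'.
$$

Then $b(0)=0$, $b'=e^{-t}\langle v\rangle_t$ and $b(\infty)=u_*(x_*)$. Also $0\le\bar u\le V$. The flow of the vector field $(v,\bar u(t)-v)$ is

$$
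\bar\Phi_t(\xi,v)=\Big(\xi+(1-e^{-t})v+\int_0^tb,\ \ e^{-t}v+b(t)\Big).
$$

Let $\bar g(t)=e^t\bar g_0\circ\bar\Phi_t^{-1}$. It is supported in $\{0\le v\le V\}$, and $\rho_{\bar g}\ge c\,e^{r\xi}$ for $t\le K$, with $c>0$.

At any fixed position, the initial velocities of the particles of $\bar g(t)$ have weight proportional to $e^{-r(1-e^{-t})v}F(v)$. So the mean velocity of $\bar g(t)$ is $e^{-t}\langle v\rangle_t+b=\bar u(t)$ at every point.

For $v\in[0,V]$, both $e^{-K}v$ and $b(\infty)-b(K)$ lie in $[0,Ve^{-K}]$. Therefore

$$
|e^{-K}v+b(K)-u_*(x_*)|\le Ve^{-K}. \tag{23}
$$

*Comparison with the scheme.* Put $R=KVe^K+1$. For $n\ge1$ and $0<t_k\le K$, set

$$
\eta_n=\sup_{|\xi|\le nR,\ v\in\mathbb R}e^{-r\xi}|g_0-\bar g_0|,\qquad d_n(k)=\sup_{|\xi|\le nR}|u_k(\xi)-\bar u(t_k)|.
$$

Then $d_n(k)\le V$, and $\eta_n\to0$ as $\varepsilon\to0$ for each $n$. Below, $C$ depends only on $K$, $V$ and $F$.

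Let $J$ be a cell meeting $[-nR,nR]$, and let $(\xi,v)\in J\times[0,V]$. Follow the scheme and the flow $\bar\Phi$ backwards from $(\xi,v)$ at time $t_k-$. Since $u_i,\bar u\in[0,V]$, both trajectories have speed at most $Ve^K$. They therefore stay within distance $R$ of $\xi$, and inside $[-(n+1)R,(n+1)R]$.

Over one time step, the velocity along $\bar\Phi$ obeys (8) with $\bar u(t_i)$ in place of $u_i$, up to an error $O(h^2)$. Summing over the steps and integrating for the positions gives

$$
\big|(\Phi^h_{t_k-})^{-1}(\xi,v)-\bar\Phi_{t_k}^{-1}(\xi,v)\big|\le C\Big(h+h\sum_{i<k}d_{n+1}(i)\Big).
$$

By (9) and the Lipschitz continuity of $F$,

$$
|g^h(t_k-)-\bar g(t_k)|(\xi,v)\le Ce^{r\xi}\Big(\eta_{n+1}+h+h\sum_{i<k}d_{n+1}(i)\Big).
$$

By the definition of $u_k$ on $J$,

$$
(\bar u(t_k)-u_k)\int_J\rho_{\bar g}(t_k)=\int_J\int_0^V(v-u_k)\big(\bar g(t_k)-g^h(t_k-)\big).
$$

Using $\rho_{\bar g}\ge ce^{r\xi}$, we deduce

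$$
d_n(k)\le C(\eta_{n+1}+h)+Ch\sum_{i<k}d_{n+1}(i).
$$

Iterating this $N$ times yields

$$
\max_kd_1(k)\le Ce^{CK}(\eta_{N+1}+h)+V\frac{(CK)^N}{N!}. \tag{24}
$$

A trajectory of the scheme with initial velocity $v\in[0,V]$ that lies in $\{|\xi|<1\}$ at time $K$ has stayed in $[-R,R]$. By (8), its velocity at time $K$ is within $\max_kd_1(k)+Ch$ of $e^{-K}v+b(K)$.

Combine this with (23) and (24). The resulting bound on the support over the open set $\{|\xi|<1\}$ passes to the weak limit $h\to0$. Hence

$$
|v_\varepsilon-u_*(x_*)|\le Ve^{-K}+Ce^{CK}\eta_{N+1}+V\frac{(CK)^N}{N!}.
$$

Let $\varepsilon\to0$ and then $N\to\infty$. ∎

The function $u_*$ is continuous, with values in $[0,V]$. By Lemma 7 and a diagonal argument, there are $K_\varepsilon\to\infty$ with $\varepsilon K_\varepsilon\to0$ and

$$
\sup\big\{|v-u_*(x)|:(x,v)\in\operatorname{supp}f^\varepsilon(\varepsilon K_\varepsilon),\ |x|\le K_\varepsilon\big\}\to0 .
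$$

By (15), $W_1(\rho^\varepsilon(t),\rho_0)\le V\varepsilon K_\varepsilon$ for $t\le\varepsilon K_\varepsilon$. The support of $\rho_0\otimes\delta_{u_*}$ is the whole graph of $u_*$. So the data $f^\varepsilon(\varepsilon K_\varepsilon)$ satisfy (P1) and (P2) for this measure.

Apply Theorem 2(a) to the admissible solutions $f^\varepsilon(\cdot+\varepsilon K_\varepsilon)$, and use (21) with $t_\varepsilon=t-\varepsilon K_\varepsilon$. This proves Theorem 3. ∎

## 7. Proof of Theorem 4

**(a)** We insert a slow platoon of mass of order $\varepsilon$. Let $\rho_0^\varepsilon$ be the normalized restriction of $\rho_0$ to $\{|x|\le1/\varepsilon\}$. Set

$$
w^\varepsilon=u_0\cdot\big(1-\tfrac12\mathbf 1_{(-\varepsilon,0)}\big),\qquad f_0^\varepsilon(x,v)=\frac{\rho_0^\varepsilon(x)}\varepsilon\,\mathbf 1\{0<v-w^\varepsilon(x)<\varepsilon\}.
$$

For $\varepsilon\le1$ the velocities lie in $[0,2]$. Outside a set of mass $O(\varepsilon)$ we have $|v-u_0(x)|\le\varepsilon$. The error from truncating $\rho_0$ is exponentially small. So (H) and (P1) hold.

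Since $|u_0'|\le\sqrt{2/e}<1$, the Euler solution is smooth on $[0,1]$. Its quantile function $Y(t,\cdot)$ is continuous, and $Y(t,\frac12)=t$.

We have $M_0^\varepsilon(0)=\frac12$. Apply (17) with $m=\frac12$, and drop the negative term $x$ on the right:

$$
\frac1\varepsilon\int_0^{1/2}X^\varepsilon(t,s)e^{(s-1/2)/\varepsilon}ds\le\frac t\varepsilon\int_{-\infty}^0\Big(w^\varepsilon+\frac\varepsilon2\Big)e^{(M_0^\varepsilon(x)-1/2)/\varepsilon}\rho_0^\varepsilon\,dx .
$$

Put $x=\varepsilon\xi$ and $r=\pi^{-1/2}$. The weight on the right has mass at most one and converges pointwise to $re^{r\xi}$, which has mass one on $(-\infty,0)$. So it converges in $L^1$. The right side therefore tends to $\kappa t$, where

$$
\kappa=\frac{1+e^{-r}}2<1 .
$$

For $0<\eta<\frac12$, the left side is at least

$$
(1-e^{-\eta/\varepsilon})X^\varepsilon(t,\tfrac12-\eta)-\varepsilon^{-1}e^{-\eta/\varepsilon}\|X^\varepsilon(t)\|_{L^1}.
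$$

The norms $\|X^\varepsilon(t)\|_{L^1}$ are bounded by (15). Thus $\limsup X^\varepsilon(t,m)\le\kappa t$ for every $m<\frac12$. By Fatou's lemma,

$$
\liminf_{\varepsilon\to0}W_1(\rho^\varepsilon(t),\rho(t))\ge\int_0^{1/2}\big(Y(t,m)-\kappa t\big)_+dm>0 .
$$

For these data, the solutions of Theorem 1 are bounded, are compactly supported away from $v=0$, and satisfy the energy inequality. They therefore belong to the class considered in [CY].

**(b)** The function $\phi=(|v-u(t,x)|-\delta e^{Lt})_+^2$ is $C^1$ and convex in $v$. The equation $\partial_tu+u\partial_xu=0$ gives

$$
(\partial_t+v\partial_x)(v-u)=-(v-u)\partial_xu,
$$

so $(\partial_t+v\partial_x)\phi\le2L\phi$. By (18) and Gronwall's lemma, $\int\phi\,g(t)=0$. This is the bound on the support.

It follows that $|u^\varepsilon-u|\le\delta e^{Lt}$ holds $\rho^\varepsilon$-almost everywhere. The difference of the distribution functions satisfies

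$$
(\partial_t+u\partial_x)(M^\varepsilon-M)=\rho^\varepsilon(u-u^\varepsilon).
$$

Hence $\frac d{dt}\|M^\varepsilon-M\|_{L^1}\le L\|M^\varepsilon-M\|_{L^1}+\delta e^{Lt}$, and Gronwall's lemma finishes the proof. ∎
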